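\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{discussion}[theorem]{Discussion}

\newcommand{\pp}{{\rm pp}}
\newcommand{\pcf}{{\rm pcf}}
\newcommand{\tcf}{{\rm tcf}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\cov}{{\rm cov}}
\newcommand{\Reg}{{\rm Reg}}
\newcommand{\Rang}{{\rm Rang}}
\newcommand{\ga}{{\mathfrak a}}
\newcommand{\gb}{{\mathfrak b}}
\newcommand{\gc}{{\mathfrak c}}
\newcommand{\gd}{{\mathfrak d}}
\newcommand{\cP}{{\mathscr P}}
\newcommand{\cS}{{\mathscr S}}
\newcommand{\cW}{{\mathscr W}}
\newcommand{\Then}{\underline{Then}}
\newenvironment{PROOF}[1]
{\begin{proof}[Proof of #1]\renewcommand{\qedsymbol}{$\square_{\text{#1}}$}}
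{\end{proof}}

\begin{document}

\title{PCF: Covering at countable cofinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\mu>\cf(\mu)=\aleph_0$ we prove $\cov(\mu,\mu,\aleph_1,2)=\pp(\mu)$,
provided that below $\mu$ the intervals from singular cardinals of uncountable
cofinality to their pseudopowers overlap only to a bounded depth. For strong
limit $\mu$ such a bound at one uncountable cofinality suffices, and gives
$2^\mu=\pp(\mu)$.
\end{abstract}

\maketitle

\section{On cov and pp}

The covering lemma \cite[3.7]{E69} covers a set by a union of fewer than
$\sigma$ members of a small family, with $\sigma$ uncountable. Here we cover by
a single member, which is what is needed to compute cardinal exponentiation
from pcf.

\medskip\noindent
Recall

\begin{definition}\label{d1}
1) $\cov(\lambda,\mu,\theta,\sigma)$ is the least cardinality of a family
$\cP\subseteq[\lambda]^{<\mu}$ such that each member of $[\lambda]^{<\theta}$
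is included in a union of $<\sigma$ members of $\cP$.

\noindent
2) For singular $\nu$, $\pp_{\Gamma(\theta,\sigma)}(\nu)$ is the supremum of the
true cofinalities $\tcf(\prod\ga,<_J)$, where
\begin{enumerate}
\item[$(a)$] $\ga\subseteq\Reg\cap\nu$ is unbounded in $\nu$, $|\ga|<\theta$ and
$|\ga|<\min(\ga)$,
\item[$(b)$] $J$ is a proper $\sigma$-complete ideal on $\ga$ containing the
bounded sets.
\end{enumerate}
We write $\Gamma(\kappa)$ for $\Gamma(\kappa^+,\kappa)$.

\noindent
3) If $\mu>\cf(\mu)=\aleph_0$ then
$\pp(\mu)=\pp_{\Gamma(\aleph_1,\aleph_0)}(\mu)$. The true cofinalities
appearing in this supremum are said to be \emph{represented at} $\mu$.
\end{definition}

\begin{discussion}
The cov vs.\ pp theorem \cite[II, 5.4]{Sh:g} computes
$\cov(\lambda,\mu,\theta,\sigma)$ from pseudopowers when $\sigma>\aleph_0$; see
Eisworth \cite{Ei} for a new proof and extensions. The remaining case is a
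problem of Shelah \cite[\S1]{Sh:666}: if $\mu>\cf(\mu)=\aleph_0$, is
\[
\cov(\mu,\mu,\aleph_1,2)=\pp(\mu)\,?
\]
For strong limit $\mu$ this asks whether $2^\mu=\pp(\mu)$. Shelah proved the
equality in the following cases, among others (see the summary in \cite{E12}):
\begin{enumerate}
\item[$(a)$] $\pp(\nu)=\nu^+$ for all singular $\nu<\mu$
(\cite[IX, \S1]{Sh:g}, where weakenings of this assumption are also considered);
this is the closest earlier result,
\item[$(b)$] $\alpha^{\aleph_0}<\mu$ for all cardinals $\alpha<\mu$, and only
countably many fixed points of the $\aleph$ function lie between $\mu$ and
$\pp(\mu)$ (\cite[IX, 5.9]{Sh:g}),
\item[$(c)$] $\mu=\beth_\delta$, for a club of $\delta<\omega_1$
(\cite[IX, \S5]{Sh:g}).
\end{enumerate}
We put no bound on the size of any pseudopower. We restrict only the way
pseudopowers overlap, and only at uncountable cofinality below $\mu$.
\end{discussion}

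\begin{definition}\label{d2}
1) A cardinal $\nu$ \emph{reaches} $\tau$ when
$\aleph_0<\cf(\nu)<\nu<\tau\le\pp_{\Gamma(\nu,\aleph_1)}(\nu)$.

\noindent
2) For regular uncountable $\kappa$, a \emph{$\kappa$-chain} of length $n\ge1$
is a sequence $\nu_0<\dots<\nu_{n-1}$ of singular cardinals of cofinality
$\kappa$ such that $\nu_{\ell+1}\le\pp_{\Gamma(\kappa)}(\nu_\ell)$ for
$\ell<n-1$. It \emph{starts} at $\nu_0$.
\end{definition}

\begin{theorem}\label{main}
Assume $\mu>\cf(\mu)=\aleph_0$ and at least one of the following.
\begin{enumerate}
\item[$(A)$] For some $k<\omega$ and $\chi<\mu$, each cardinal below $\mu$ is
reached by at most $k$ cardinals above $\chi$.
\item[$(B)$] For some regular uncountable $\kappa<\mu$:
\begin{enumerate}
\item[$(a)$] if $\ga\subseteq\Reg\cap(\kappa,\mu)$ is bounded in $\mu$ and
$|\ga|\le\kappa$, then $\pcf(\ga)\subseteq\mu$ (this is automatic for strong
limit $\mu$),
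\item[$(b)$] for some $n\ge1$ and $\chi<\mu$, no $\kappa$-chain of length $n$
starts in $(\chi,\mu)$.
\end{enumerate}
\end{enumerate}
\Then\ $\cov(\mu,\mu,\aleph_1,2)=\pp(\mu)$, and every regular cardinal in
$(\mu,\pp(\mu)]$ is represented at $\mu$. If $\mu$ is strong limit then
$2^\mu=\pp(\mu)$. Under $(A)$ we also have
$\cf([\mu]^{<\mu},\subseteq)=\pp(\mu)$.
\end{theorem}

\noindent
The proof is in \S3.

\begin{discussion}
1) Clause $(A)$ assumes nothing on $2^{\aleph_0}$, on the pseudopowers of
cardinals of countable cofinality, or on the cardinals above $\mu$. For
instance, it holds with $k=2$ if
$\pp_{\Gamma(\nu,\aleph_1)}(\nu)<\nu^{+\omega_1}$ for those singular $\nu<\mu$
of uncountable cofinality which are themselves reached. The others may have
arbitrary pseudopowers.

\noindent
2) Clause $(A)$ is a uniform version of the finiteness demanded, at uncountable
cofinality, by Shelah's weak hypothesis. On that hypothesis see \cite{GiSh},
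and on its consistent failure see \cite{Gi}.

\noindent
3) Theorem \ref{main} does not settle Shelah's problem in ZFC. It shows that if
$\mu$ is strong limit and $\pp(\mu)<2^\mu$, then for \emph{every} regular
uncountable $\kappa<\mu$ there are $\kappa$-chains of \emph{every} finite length
starting arbitrarily high below $\mu$. See \ref{end} for what is missing.
\end{discussion}

\noindent
We quote the following.

\begin{fact}\label{f}
Below $\ga,\gb$ are non-empty sets of regular cardinals, each of cardinality
less than its minimum, and
$J_{<\tau}[\ga]=\{\gc\subseteq\ga:\pcf(\gc)\subseteq\tau\}$.
\begin{enumerate}
\item[$(a)$] {\rm(\cite{Sh:g}, \cite{AM})} Under the pointwise order, $\prod\ga$
has cofinality $\max\pcf(\ga)$. If $\gb\subseteq\pcf(\ga)$ then
$\pcf(\gb)\subseteq\pcf(\ga)$.
\item[$(b)$] {\rm(\cite{Sh:g}, \cite{AM})} There are
$\gb_\tau[\ga]\subseteq\ga$ for $\tau\in\pcf(\ga)$ such that each
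$J_{<\lambda}[\ga]$ is generated by
$\{\gb_\tau[\ga]:\tau\in\lambda\cap\pcf(\ga)\}$, and $\prod\gb_\tau[\ga]$ has
true cofinality $\tau$ modulo $J_{<\tau}[\ga]$. If an ultrafilter $D$ on $\ga$
is disjoint from $J_{<\lambda}[\ga]$ then $\cf(\prod\ga/D)\ge\lambda$.
\item[$(c)$] {\rm(\cite[II, 2.3 and \S5]{Sh:g})} If $\mu>\cf(\mu)=\aleph_0$, the
cardinals represented at $\mu$ form a non-empty initial segment of the regular
cardinals above $\mu$, and $\pp(\mu)\le\cov(\mu,\mu,\aleph_1,2)$.
\item[$(d)$] {\rm(\cite[II, 2.3]{Sh:g})} If $\nu,\nu'$ are singular of
cofinality $\kappa$ and $\nu<\nu'\le\pp_{\Gamma(\kappa)}(\nu)$, then
$\pp_{\Gamma(\kappa)}(\nu')\le\pp_{\Gamma(\kappa)}(\nu)$.
\item[$(e)$] {\rm(\cite[II, 5.4]{Sh:g})} If $\nu>\cf(\nu)=\kappa>\aleph_0$ then
$\cov(\nu,\nu,\kappa^+,\kappa)=\pp_{\Gamma(\kappa)}(\nu)>\nu$.
\item[$(f)$] {\rm(\cite[1.15]{E69}, \cite[6.4]{Sh:430})} Let
$\ga=\bigcup_{n<\omega}\ga_n$ be an increasing union, $|\ga|^+<\min(\ga)$, and
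$\tau\in\pcf(\ga)\setminus\bigcup_n\pcf(\ga_n)$. Then $\tau\in\pcf(\gd)$ for
some countable $\gd\subseteq\bigcup_n\pcf(\ga_n)$.
\end{enumerate}
\end{fact}

\section{Tame sets}

Throughout this section we assume
\begin{enumerate}
\item[$\circledast_{\kappa,\Lambda}$] $\kappa<\Lambda$ are regular uncountable
cardinals, and $\pcf(\ga)\subseteq\Lambda$ whenever
$\ga\subseteq\Reg\cap(\kappa,\Lambda)$ and $|\ga|\le\kappa$.
\end{enumerate}
For $0<\gamma<\Lambda$ fix an increasing cofinal map
$e_\gamma:\cf(\gamma)\to\gamma$; thus $\cf(\beta+1)=1$ and
$e_{\beta+1}(0)=\beta$. Let $e_0$ be empty. For a set $T$ of limit ordinals,
$\prod T$ is the set of functions $g$ on $T$ with $g(\delta)<\delta$, ordered
pointwise.

\begin{observation}\label{prod}
For $T\subseteq\Lambda$ we have $\cf(\prod T)<\Lambda$ in each of the following
cases:
\begin{enumerate}
\item[$(a)$] $|T|\le\kappa$ and every member of $T$ has cofinality $>\kappa$,
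\item[$(b)$] $|T|<\kappa$ and every member of $T$ has cofinality $\ge\kappa$.
\end{enumerate}
\end{observation}

\begin{PROOF}{\ref{prod}}
Let $\ga=\{\cf(\delta):\delta\in T\}$. By \ref{f}(a) and
$\circledast_{\kappa,\Lambda}$, applied to $\ga\setminus\{\kappa\}$, there is a
cofinal $H\subseteq\prod\ga$ with $|H|<\Lambda$. Every member of $\ga$ exceeds
$|T|$, so the functions $\delta\mapsto e_\delta(h(\cf(\delta)))$, for $h\in H$,
are cofinal in $\prod T$.
\end{PROOF}

The next claim is a case of the cov vs.\ pp theorem. We include the usual
argument, since we need a strict inequality also for inaccessible $\Lambda$.

\begin{claim}\label{ctble}
If $|Z|<\Lambda$ then there is $\cW\subseteq[Z]^{\le\kappa}$ such that
$|\cW|<\Lambda$ and each $A\in[Z]^{\le\kappa}$ is included in a union of
countably many members of $\cW$.
\end{claim}

\begin{PROOF}{\ref{ctble}}
We may assume that $Z$ is an ordinal $\tau<\Lambda$, and allow subsets of
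$\tau+1$ in $\cW$. For $w\in[\tau+1]^{\le\kappa}$ let
$T_w=\{\delta\in w:\cf(\delta)>\kappa\}$, and fix a cofinal
$H_w\subseteq\prod T_w$ of cardinality $<\Lambda$. For $g\in H_w$ let
\[
w[g]=w\cup\Rang(g)\cup\bigcup\{\Rang(e_\gamma):\gamma\in w\setminus T_w\}.
\]
Let $\cW$ be the least family which contains $\{\tau\}$ and is closed under
these operations. As $\Lambda$ is regular and uncountable, $|\cW|<\Lambda$.

Given $A$, let $w_0=\{\tau\}$ and $w_{n+1}=w_n[g_n]$, where $g_n\in H_{w_n}$
satisfies $g_n(\delta)\ge\sup(A\cap\delta)$ for all $\delta\in T_{w_n}$. If
$\alpha\in A\setminus w_n$ then
$\min(w_{n+1}\setminus\alpha)<\min(w_n\setminus\alpha)$. Hence
$A\subseteq\bigcup_n w_n$.
\end{PROOF}

\begin{definition}\label{tame}
A set $X\subseteq\Reg\cap(\kappa,\Lambda)$ is \emph{tame} when there is
$F\subseteq\prod X$ such that
\begin{enumerate}
\item[$(a)$] $|F|<\Lambda$,
\item[$(b)$] for every $\gd\in[X]^{<\kappa}$ and $h\in\prod\gd$ there is
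$f\in F$ with $h\le f\restriction\gd$.
\end{enumerate}
\end{definition}

\begin{observation}\label{ideal}
1) The tame sets are closed under subsets and finite unions, and include the
subsets of $\Reg\cap(\kappa,\Lambda)$ of cardinality $<\kappa$.

\noindent
2) Suppose there is a family of $<\Lambda$ tame sets such that each member of
$[X]^{<\kappa}$ is included in one of them. Then $X$ is tame.
\end{observation}

\begin{PROOF}{\ref{ideal}}
Extend all functions by zero. For (1) use restrictions, pointwise maxima and
\ref{prod}. For (2) take the union of the witnessing families, recalling that
$\Lambda$ is regular.
\end{PROOF}

We first pass from domination to covering. Such passages go back to
\cite[IX]{Sh:g} (see also \cite{Ei}); we need one which treats several intervals
at once.

\begin{claim}\label{cover}
Assume
\begin{enumerate}
\item[$(a)$] $N$ is a set of fewer than $\kappa$ cardinals, and
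$\kappa\le\nu\le r_\nu<\Lambda$ for $\nu\in N$,
\item[$(b)$] $X=\bigcup_{\nu\in N}(\Reg\cap(\nu,r_\nu])$ is tame.
\end{enumerate}
\Then\ there is a family $\cS$ of fewer than $\Lambda$ sequences
$\langle S_\nu:\nu\in N\rangle$ with $S_\nu\in[r_\nu]^{\le\nu}$ such that:
whenever $x_\nu\in[r_\nu]^{<\kappa}$ for $\nu\in N$, some member of $\cS$
satisfies $x_\nu\subseteq S_\nu$ for all $\nu\in N$.
\end{claim}

\begin{PROOF}{\ref{cover}}
Let $F$ witness that $X$ is tame. For $G\in[F]^{\le\kappa}$ and $\nu\in N$, let
$S_\nu(G)$ be the least set $S$ such that $r_\nu\in S$ and, for $\gamma\in S$:
\begin{enumerate}
\item[$(*)_1$] if $\cf(\gamma)\le\nu$ then $\Rang(e_\gamma)\subseteq S$,
\item[$(*)_2$] if $\cf(\gamma)>\nu$ (so $\cf(\gamma)\in X$) and $f\in G$, then
$e_\gamma(f(\cf(\gamma)))\in S$.
\end{enumerate}
This set increases with $G$ and has cardinality $\le\nu$. Let
$\cW\subseteq[F]^{\le\kappa}$ be given by \ref{ctble}, and put
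\[
\cS=\{\langle S_\nu(G)\cap r_\nu:\nu\in N\rangle:G\in\cW\}.
\]

Let $\langle x_\nu:\nu\in N\rangle$ be given. For finite $G\subseteq F$,
$\nu\in N$ and $\alpha\in x_\nu$ let
$\gamma(G,\nu,\alpha)=\min(S_\nu(G)\setminus\alpha)$. If this ordinal exceeds
$\alpha$, then its cofinality exceeds $\nu$, by $(*)_1$. Say that $f\in F$
\emph{improves} $G$ if $e_\gamma(f(\cf(\gamma)))\ge\alpha$ whenever $\nu\in N$,
$\alpha\in x_\nu$ and $\gamma=\gamma(G,\nu,\alpha)>\alpha$. By $(*)_2$,
\begin{enumerate}
\item[$(*)_3$] if $f$ improves $G$ and $\gamma(G,\nu,\alpha)>\alpha$, then
$\gamma(G\cup\{f\},\nu,\alpha)<\gamma(G,\nu,\alpha)$.
\end{enumerate}
Also
\begin{enumerate}
\item[$(*)_4$] given countably many finite subsets of $F$, some $f\in F$
improves all of them.
\end{enumerate}
[Why? There are fewer than $\kappa$ demands, each of the form $f(\tau)\ge i$
with $i<\tau\in X$. The members of $X$ are regular and above $\kappa$, so
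\ref{tame}(b) applies.]

By induction on $\varepsilon<\omega_1$ choose $f_\varepsilon\in F$ improving
every finite subset of $\{f_\zeta:\zeta<\varepsilon\}$. By the choice of $\cW$
there are $G\in\cW$ and $\varepsilon_0<\varepsilon_1<\cdots$ with
$f_{\varepsilon_m}\in G$ for all $m<\omega$. Let
$G_m=\{f_{\varepsilon_j}:j<m\}$. For $\nu\in N$ and $\alpha\in x_\nu$, by
$(*)_3$ the ordinals $\gamma(G_m,\nu,\alpha)$ strictly decrease until they equal
$\alpha$. So $x_\nu\subseteq S_\nu(G)$ for every $\nu\in N$.
\end{PROOF}

Next we locate the failure of tameness. The proof borrows the rounding argument
of \cite[1.6]{E69}. For $g\in\prod T$ let
\[
X[g]=X\cap\bigcup_{\delta\in T}(g(\delta),\delta).
\]

\begin{claim}\label{locate}
Assume $X\subseteq\Reg\cap(\kappa,\Lambda)$ is bounded in $\Lambda$ and is not
tame. \Then\ there is $T\subseteq\Lambda$ such that
\begin{enumerate}
\item[$(a)$] $|T|<\kappa$, and every member of $T$ has cofinality $\ge\kappa$,
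\item[$(b)$] for no $g\in\prod T$ is $X[g]$ tame.
\end{enumerate}
\end{claim}

\begin{PROOF}{\ref{locate}}
Suppose not. We choose a $\subseteq$-increasing continuous sequence
$\langle w_\zeta:\zeta<\kappa\rangle$ of members of $[\Lambda]^{<\kappa}$,
starting with $w_0=\{\sup(X)\}$. Given $w_\zeta$, let
$T_\zeta=\{\delta\in w_\zeta:\cf(\delta)\ge\kappa\}$. By our assumption there is
$g_\zeta\in\prod T_\zeta$ with $X[g_\zeta]$ tame. Put
\[
w_{\zeta+1}=w_\zeta\cup\Rang(g_\zeta)\cup
\bigcup\{\Rang(e_\gamma):\gamma\in w_\zeta\setminus T_\zeta\}.
\]
By \ref{ideal}(1), each set $Z_\zeta=(X\cap w_\zeta)\cup X[g_\zeta]$ is tame.
\begin{enumerate}
\item[$(*)$] Every $\gd\in[X]^{<\kappa}$ is included in some $Z_\zeta$.
\end{enumerate}
[Why? For $\tau\in\gd$ the ordinal $\min(w_\zeta\setminus\tau)$ does not
increase with $\zeta$, so it is eventually constant. As
$|\gd|<\kappa=\cf(\kappa)$, there is $\zeta<\kappa$ such that
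$\min(w_{\zeta+1}\setminus\tau)=\min(w_\zeta\setminus\tau)$ for all
$\tau\in\gd$. Let $\tau\in\gd\setminus w_\zeta$ and
$\delta=\min(w_\zeta\setminus\tau)$. Then $w_{\zeta+1}$ misses the non-empty
interval $[\tau,\delta)$. Hence $\delta\in T_\zeta$ and
$g_\zeta(\delta)<\tau$, so $\tau\in X[g_\zeta]$.]

By \ref{ideal}(2) the set $X$ is tame, a contradiction.
\end{PROOF}

Now we come to the main step. The idea is to take $\kappa$ failures of
domination, placed higher and higher, and to code them together by fewer than
$\kappa$ ordinals. Covering those codes will undo one of the failures.

\begin{lemma}\label{step}
Assume $X\subseteq\Reg\cap(\kappa,\Lambda)$ is bounded in $\Lambda$ and is not
tame. \Then\ there is a set $N$ such that
\begin{enumerate}
\item[$(A)$] $0<|N|<\kappa$,
\item[$(B)$] each $\nu\in N$ is a singular cardinal of cofinality $\kappa$ with
$\nu=\sup(X\cap\nu)$ and $\pp_{\Gamma(\kappa)}(\nu)<\Lambda$,
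\item[$(C)$] $X'=\bigcup_{\nu\in N}\bigl(\Reg\cap(\nu,\pp_{\Gamma(\kappa)}(\nu)]\bigr)$
is bounded in $\Lambda$ and is not tame.
\end{enumerate}
\end{lemma}

\begin{PROOF}{\ref{step}}
Let $T$ be as in \ref{locate}. For $g,g'\in\prod T$ put
$X[g,g']=X\cap\bigcup_{\delta\in T}(g(\delta),g'(\delta))$.
\begin{enumerate}
\item[$(*)_1$] For every $g\in\prod T$ there is $g'\in\prod T$, everywhere
strictly above $g$, such that $X[g,g']$ is not tame.
\end{enumerate}
[Why? By \ref{prod} there is a cofinal $H\subseteq\prod T$ with $|H|<\Lambda$,
and we may assume that its members are strictly above $g$. If
$\gd\in[X[g]]^{<\kappa}$ then $\sup(\gd\cap\delta)<\delta$ for each
$\delta\in T$, so $\gd\subseteq X[g,g']$ for some $g'\in H$. If all these sets
were tame, then $X[g]$ would be tame by \ref{ideal}(2).]

Choose $g_\xi\in\prod T$ by induction on $\xi<\kappa$, using $(*)_1$ at
successor steps and pointwise suprema at limit steps, so that
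\begin{enumerate}
\item[$(*)_2$] $\langle g_\xi(\delta):\xi<\kappa\rangle$ is strictly increasing
for each $\delta\in T$, and no $Y_\xi=X[g_\xi,g_{\xi+1}]$ is tame.
\end{enumerate}
Let $\nu_\delta=\sup_{\xi<\kappa}g_\xi(\delta)$, an ordinal $\le\delta$ of
cofinality $\kappa$, and let
\[
N=\{\nu_\delta:\delta\in T\text{ and }\nu_\delta=\sup(X\cap\nu_\delta)\}.
\]
Each $\nu\in N$ is a limit of cardinals above $\kappa$, hence a singular
cardinal. Put $r_\nu=\pp_{\Gamma(\kappa)}(\nu)$. By \ref{f}(e) we have
$r_\nu=\cov(\nu,\nu,\kappa^+,\kappa)$, so $r_\nu<\Lambda$ by \ref{ctble}, and we
can fix sets $P_{\nu,\alpha}$ such that
\begin{enumerate}
\item[$(*)_3$] $P_{\nu,\alpha}\in[\nu]^{<\nu}$ for $\alpha<r_\nu$, and each
member of $[\nu]^{\le\kappa}$ is included in a union of fewer than $\kappa$ of
these sets.
\end{enumerate}
So $(B)$ holds, $|N|<\kappa$, and $X'$ is bounded in $\Lambda$. It remains to
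show that $X'$ is not tame, which also gives $N\ne\emptyset$.

Suppose that $X'$ is tame, and let $\cS$ be given by \ref{cover}.
\begin{enumerate}
\item[$(*)_4$] For $\bar S\in\cS$ and $\nu\in N$ we can fix a
$\subseteq$-increasing sequence $\langle B^{\bar S}_{\nu,i}:i<\kappa\rangle$ of
members of $[\nu]^{<\nu}$ such that every $P_{\nu,\alpha}$ with
$\alpha\in S_\nu$ is included in one of them.
\end{enumerate}
[Why? Take an injection $\pi:S_\nu\to\nu$ and an increasing sequence
$\langle\sigma_i:i<\kappa\rangle$ of infinite cardinals with limit $\nu$. Let
$B^{\bar S}_{\nu,i}$ be the union of the $P_{\nu,\alpha}$ with
$\alpha\in S_\nu$, $\pi(\alpha)<\sigma_i$ and $|P_{\nu,\alpha}|\le\sigma_i$.]

For $\bar S\in\cS$ and $\tau\in X$ define
\[
f_{\bar S}(\tau)=\sup\bigcup\{B^{\bar S}_{\nu,i}\cap\tau:
\nu\in N,\ i<\kappa,\ |B^{\bar S}_{\nu,i}|<\tau\}.
\]
The union is of at most $\kappa$ sets, each of cardinality $<\tau$, and
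$\tau>\kappa$ is regular. So $f_{\bar S}\in\prod X$. There are fewer than
$\Lambda$ of these functions, so by $(*)_2$:
\begin{enumerate}
\item[$(*)_5$] for each $\xi<\kappa$ there are $\gd_\xi\in[Y_\xi]^{<\kappa}$ and
$h_\xi\in\prod\gd_\xi$ such that $h_\xi\le f_{\bar S}\restriction\gd_\xi$ fails
for every $\bar S\in\cS$.
\end{enumerate}
Let $A=\bigcup_{\xi<\kappa}\Rang(h_\xi)$, so $|A|\le\kappa$. By $(*)_3$, for
$\nu\in N$ there is $x_\nu\in[r_\nu]^{<\kappa}$ with
$A\cap\nu\subseteq\bigcup_{\alpha\in x_\nu}P_{\nu,\alpha}$. Choose
$\bar S\in\cS$ with $x_\nu\subseteq S_\nu$ for all $\nu\in N$. By $(*)_4$ and
the regularity of $\kappa$, there are $i(\nu)<\kappa$ such that
\begin{enumerate}
\item[$(*)_6$] $A\cap\nu\subseteq B_\nu:=B^{\bar S}_{\nu,i(\nu)}$ for
$\nu\in N$.
\end{enumerate}
As $|T|<\kappa$, there is a single $\xi<\kappa$ such that for all $\delta\in T$:
\begin{enumerate}
\item[$(*)_7$] if $\nu_\delta\in N$ then $|B_{\nu_\delta}|\le g_\xi(\delta)$,
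and if $\nu_\delta\notin N$ then $X\cap(g_\xi(\delta),\nu_\delta)=\emptyset$.
\end{enumerate}
Let $\tau\in\gd_\xi$. Since $\tau\in Y_\xi$, there is $\delta\in T$ with
$g_\xi(\delta)<\tau<\nu_\delta$. By $(*)_7$ we have $\nu_\delta\in N$ and
$|B_{\nu_\delta}|<\tau$. By $(*)_6$ we have
$h_\xi(\tau)\in B_{\nu_\delta}\cap\tau$. Hence
$h_\xi(\tau)\le f_{\bar S}(\tau)$. As $\tau\in\gd_\xi$ was arbitrary, this
contradicts $(*)_5$.
\end{PROOF}

\section{Chains}

\begin{theorem}\label{chains}
Assume
\begin{enumerate}
\item[$(a)$] $\circledast_{\kappa,\Lambda}$ holds, and
$\kappa\le\chi<\mu<\Lambda$ are cardinals,
\item[$(b)$] $\cov(\mu,\chi^+,\kappa,2)\ge\Lambda$.
\end{enumerate}
\Then\ $\kappa$-chains of every finite length start in $(\chi,\mu]$.
\end{theorem}

\begin{PROOF}{\ref{chains}}
By \ref{cover}, with $N=\{\chi\}$ and $r_\chi=\mu$, the set
$X_0=\Reg\cap(\chi,\mu]$ is not tame. Given $X_n$, apply \ref{step} to it, and
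call the resulting sets $N_n$ and $X_{n+1}$. Each $N_n$ is non-empty, and
$N_0\subseteq(\chi,\mu]$ by \ref{step}(B).
\begin{enumerate}
\item[$(*)$] For every $\nu'\in N_{n+1}$ there is $\nu\in N_n$ with
$\nu<\nu'\le\pp_{\Gamma(\kappa)}(\nu)$.
\end{enumerate}
[Why? The set $X_{n+1}\cap\nu'$ is unbounded in $\nu'$, and
$\cf(\nu')=\kappa>|N_n|$. So one of the intervals
$(\nu,\pp_{\Gamma(\kappa)}(\nu)]$, for $\nu\in N_n$, contains an unbounded
subset of $\nu'$.]

Starting from any member of $N_n$ and applying $(*)$ $n$ times, we get a
$\kappa$-chain of length $n+1$ which starts in $N_0$.
\end{PROOF}

\begin{conclusion}\label{closed}
Assume $\aleph_0<\kappa=\cf(\kappa)<\lambda$ and
\begin{enumerate}
\item[$(a)$] $\pcf(\ga)\subseteq\lambda^+$ whenever
$\ga\subseteq\Reg\cap(\kappa,\lambda]$ and $|\ga|\le\kappa$,
\item[$(b)$] there is a finite bound on the lengths of the $\kappa$-chains
starting at cardinals $\le\lambda$.
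\end{enumerate}
\Then\ $\cf([\lambda]^{<\kappa},\subseteq)=\lambda$, hence
$\lambda^{<\kappa}=\lambda+2^{<\kappa}$.
\end{conclusion}

\begin{PROOF}{\ref{closed}}
By \ref{chains}, with $\chi=\kappa$, $\mu=\lambda$ and $\Lambda=\lambda^+$, we
have $\cov(\lambda,\kappa^+,\kappa,2)\le\lambda$. Enumerate each member of a
witnessing family in order type $\le\kappa$, and replace it by its initial
segments of cardinality $<\kappa$.
\end{PROOF}

To deduce \ref{main} we have to verify $\circledast_{\kappa,\Lambda}$. The
argument is close to that of \cite[1.17]{E69}.

\begin{claim}\label{verify}
Assume $\mu>\cf(\mu)=\aleph_0$, and let $\Lambda$ be the least regular cardinal
above $\mu$ which is not represented at $\mu$.

\noindent
1) If only boundedly many $\nu<\mu$ reach $\mu$, then
$\circledast_{\kappa,\Lambda}$ holds for every large enough regular
$\kappa<\mu$.

\noindent
2) If $\kappa$ is as in clause $(B)(a)$ of \ref{main}, then
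$\circledast_{\kappa,\Lambda}$ holds.
\end{claim}

\begin{PROOF}{\ref{verify}}
By \ref{f}(c), the cardinals represented at $\mu$ are exactly the regular
cardinals in $(\mu,\Lambda)$.
\begin{enumerate}
\item[$(*)_1$] For some infinite cardinal $\chi_0<\mu$, every countable
$\gd\subseteq\Reg\cap(\chi_0,\mu)$ has $\pcf(\gd)\subseteq\Lambda$.
\end{enumerate}
[Why? Otherwise take infinite cardinals $\mu_n$ increasing to $\mu$ and
countable $\gd_n\subseteq\Reg\cap(\mu_n,\mu)$ with
$\max\pcf(\gd_n)\ge\Lambda$. Let $\gd=\bigcup_n\gd_n$. No end segment of $\gd$
belongs to $J_{<\Lambda}[\gd]$, so some ultrafilter on $\gd$ contains the end
segments and is disjoint from $J_{<\Lambda}[\gd]$. By \ref{f}(b) it represents
at $\mu$ a cardinal $\ge\Lambda$, a contradiction.]

In part (1), let $\kappa<\mu$ be any regular cardinal above $\chi_0$ and above
all $\nu<\mu$ which reach $\mu$. In part (2), $\kappa$ is given. In both cases:
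\begin{enumerate}
\item[$(*)_2$] every countable $\gd\subseteq\Reg\cap(\kappa,\mu)$ has
$\pcf(\gd)\subseteq\Lambda$.
\end{enumerate}
[Why? In part (1) this is $(*)_1$. In part (2) split $\gd$ at $\chi_0$, and
apply the assumption to the lower piece and $(*)_1$ to the upper one.]
\begin{enumerate}
\item[$(*)_3$] If $\gc\subseteq\Reg\cap(\kappa,\mu)$ is non-empty, bounded in
$\mu$ and of cardinality $\le\kappa$, then $\gc$ is a union of countably many
members of $J_{<\mu}[\gc]$.
\end{enumerate}
[Why? In part (2) one member suffices. In part (1), suppose that the
$\aleph_1$-complete ideal $J$ generated by $J_{<\mu}[\gc]$ is proper. Let
$\tau\in\pcf(\gc)$ be least with $\gb_\tau[\gc]\notin J$; so $\tau>\mu$ and
$J_{<\tau}[\gc]\subseteq J$. Let $\nu$ be least such that
$\gc'=\gb_\tau[\gc]\cap\nu\notin J$. The singletons belong to $J$, so $\gc'$ has
no last member, $\nu=\sup(\gc')<\mu$, and the bounded subsets of $\gc'$ belong
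to $J$. Hence $\aleph_0<\cf(\nu)\le\kappa<\nu$. By \ref{f}(b), $\prod\gc'$ has
true cofinality $\tau$ modulo $J$. So $\nu$ reaches $\mu$, contrary to the
choice of $\kappa$.]
\begin{enumerate}
\item[$(*)_4$] If $\ga\subseteq\Reg\cap(\kappa,\mu)$ and $|\ga|\le\kappa$, then
$\pcf(\ga)\subseteq\Lambda$.
\end{enumerate}
[Why? We may assume $\kappa^+\notin\ga$. By $(*)_3$ and $\cf(\mu)=\aleph_0$,
write $\ga$ as an increasing union $\bigcup_n\ga_n$ with
$\pcf(\ga_n)\subseteq\mu$. If $\tau\in\pcf(\ga)\setminus\Lambda$, then
\ref{f}(f) gives a countable $\gd\subseteq\Reg\cap(\kappa,\mu)$ with
$\tau\in\pcf(\gd)$, contradicting $(*)_2$.]

Finally let $\gb\subseteq\Reg\cap(\kappa,\Lambda)$ with $|\gb|\le\kappa$. Each
member of $\gb$ above $\mu$ is represented at $\mu$, so it belongs to the pcf of
a countable subset of $\Reg\cap(\kappa,\mu)$. Hence $\gb\subseteq\pcf(\ga)$ for
some $\ga$ as in $(*)_4$. By \ref{f}(a),
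$\pcf(\gb)\subseteq\pcf(\ga)\subseteq\Lambda$.
\end{PROOF}

\begin{PROOF}{\ref{main}}
Let $\Lambda$ be as in \ref{verify}. We first show:
\begin{enumerate}
\item[$(*)$] for some regular uncountable $\kappa<\mu$, and under $(A)$ for all
large enough such $\kappa$, there is a cardinal $\chi_*\in[\kappa,\mu)$ with
$\cov(\mu,\chi_*^+,\kappa,2)<\Lambda$.
\end{enumerate}
Note that no $\kappa$-chain starts at $\mu$ itself, as $\cf(\mu)=\aleph_0$.

\medskip\noindent
\underline{Case 1}: Clause $(B)$ holds.

By \ref{verify}(2) we have $\circledast_{\kappa,\Lambda}$. Apply \ref{chains}
with any cardinal $\chi_*<\mu$ above $\kappa$ and $\chi$.

\medskip\noindent
\underline{Case 2}: Clause $(A)$ holds.

At most $k$ cardinals in $(\chi,\mu)$ reach $\mu$, since any $k+1$ of them would
all reach the successor of the largest. By \ref{verify}(1), every large enough
regular $\kappa<\mu$ satisfies $\circledast_{\kappa,\Lambda}$ and lies above
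$\chi$ and above these cardinals.

Fix such a $\kappa$, and suppose that $\nu_0<\dots<\nu_k$ is a $\kappa$-chain
with $\nu_0<\mu$. By \ref{f}(d),(e),
\[
\nu_k^+\le\pp_{\Gamma(\kappa)}(\nu_k)\le\dots\le\pp_{\Gamma(\kappa)}(\nu_0)<\mu,
\]
where the last inequality holds because $\nu_0>\kappa$, so $\nu_0$ does not
reach $\mu$. Thus $k+1$ cardinals above $\chi$ reach $\nu_k^+<\mu$,
contradicting $(A)$. So \ref{chains} gives $(*)$ with $\chi_*=\kappa$.

\medskip
Now by \ref{f}(c) and $(*)$,
\[
\pp(\mu)\le\cov(\mu,\mu,\aleph_1,2)\le\cov(\mu,\chi_*^+,\kappa,2)<\Lambda.
\]
The cardinal $\pp(\mu)^+$ is not represented at $\mu$, so
$\Lambda\le\pp(\mu)^+$. Hence $\Lambda=\pp(\mu)^+$, both covering numbers equal
$\pp(\mu)$, and every regular cardinal in $(\mu,\pp(\mu)]$ is represented at
$\mu$.

If $\mu$ is strong limit then
$\pp(\mu)\le2^\mu=\mu^{\aleph_0}\le\pp(\mu)\cdot\chi_*^{\aleph_0}=\pp(\mu)$.
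Under $(A)$, take the union of the families given by $(*)$ for countably many
$\kappa$ cofinal in $\mu$. It is cofinal in $[\mu]^{<\mu}$ and has cardinality
$\pp(\mu)$.
\end{PROOF}

\begin{discussion}\label{end}
Why is a uniform bound needed? The sets $N_n$ in the proof of \ref{chains} are
the levels of a forest of infinite height, but nothing in the proof gives it an
infinite branch. An induction on the rank of the forest would need the tame sets
to be closed under countable unions. For strong limit $\mu$ that is already the
whole problem, because each bounded subset of $\Reg\cap(\kappa,\mu)$ is tame. So
we do not know whether ``at most $k$'' in \ref{main}(A) can be weakened to
``finitely many'', let alone omitted.
\end{discussion}

\end{document}
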